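\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}[equation]{Theorem}

\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Char}{\operatorname{char}}

\begin{document}

\title[Joubert's theorem in characteristic $2$]
{A short proof that Joubert's theorem fails in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be an odd prime. Z.~Reichstein proved that in the general field
extension of degree $2p^m$ in characteristic $2$, every solution of
$\tr(y) = \tr(y^2) = \dots = \tr(y^p) = 0$ lies in the base field.
In particular, Joubert's theorem on sextics fails in characteristic $2$.
We prove Reichstein's theorem by comparing the leading monomials of two
polynomials. The argument also shows that Joubert's theorem fails
already for the trinomial $t^6 + rt^3 + s$.
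\end{abstract}

\maketitle
\bigskip

{\bf I. Introduction.} This note concerns the restriction on the
characteristic in the following classical result.

\begin{thm} \label{thm.joubert} {\rm (P.~Joubert~\cite{joubert})}
If $\Char(K) \neq 2$, then every separable field extension of $K$ of
degree $6$ has a generator with minimal polynomial of the form
$t^6 + at^4 + bt^2 + ct + d$.
\end{thm}

Modern proofs are due to D.~Coray~\cite{coray}, for
$\Char(K) \neq 2, 3$, and to H.~Kraft~\cite{kraft}, who asked what
happens in characteristic $2$. Z.~Reichstein~\cite{re2} showed that the
theorem is then false, as a special case of Theorem~\ref{thm.general}
below. His proof follows the fixed point method of~\cite{ry2}. It turns
a solution of the trace equations into an equivariant rational map to a
projective variety, obtains a fixed point from the Going Down Theorem of
J.~Koll\'ar and E.~Szab\'o~\cite[Appendix]{ry1}, and rules out fixed
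points by decomposing a permutation representation into characters.
For later work on related trace equations, see~\cite{br}
and~\cite{nguyen}.

We will instead write down one extension whose trace map amounts to
symmetrizing a polynomial and deleting some of its terms. There the
theorem is a statement about leading monomials, and the general
extension is reached by a linear change of variables. The proof needs no
algebraic geometry, representation theory or roots of unity, and it
quotes nothing beyond basic field theory.

Two ideas are borrowed. The invariance of the equations under
translation by scalars is observed in~\cite[Section V]{re2}. Testing
trace equations on radical extensions by comparing exponents modulo $p$,
and then transferring the result to the general extension, is in the
spirit of Reichstein's earlier paper~\cite{re1}, which treats the degrees
$p^m$ and $p^m + p^l$ with $m > l$.

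\medskip
{\bf II. Notational conventions.}
For a field extension $L/K$ of degree $n$ and $y \in L$, we write
$t^n - \sigma_1(y) t^{n-1} + \dots + (-1)^n \sigma_n(y)$ for the
characteristic polynomial of multiplication by $y$, and $\tr(y)$ or
$\tr_{L/K}(y)$ for $\sigma_1(y)$. In characteristic $2$, Newton's
formulas give $\tr(y^2) = \tr(y)^2$ and
$\tr(y^3) = \sigma_1(y)^3 + \sigma_1(y) \sigma_2(y) + \sigma_3(y)$,
so that
\begin{equation} \label{e.newton}
\sigma_1(y) = \sigma_3(y) = 0 \quad \Longleftrightarrow \quad
\tr(y) = \tr(y^3) = 0 \, ,
\end{equation}
and these conditions imply $\tr(y^2) = 0$.

Let $x_1, \dots, x_n$ be algebraically independent over a field $F$.
The \emph{general extension} $L_n/K_n$ of degree $n$ consists of the
field $K_n$ generated over $F$ by the coefficients of
$\prod_i (t - x_i)$, and the field $L_n := K_n(x_1)$.

Monomials are ordered lexicographically, and the \emph{leading monomial}
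of a non-zero polynomial is the largest one occurring in it. If $f$ has
leading monomial $\mu$, then $f^k$ has leading monomial $\mu^k$.

\medskip
{\bf III. Main results.}
Fix a field $F$ of characteristic $2$, an odd prime $p$ and an integer
$m \geqslant 1$, and put $n := 2p^m$. Our goal is the main theorem
of~\cite{re2}.

\begin{thm} \label{thm.general} {\rm (Reichstein)}
If $y \in L_n$ and $\tr(y) = \tr(y^2) = \dots = \tr(y^p) = 0$,
then $y \in K_n$.
\end{thm}

For $n = 2 \cdot 3^m$ this says, by~\eqref{e.newton}, that
$\sigma_1(y) = \sigma_3(y) = 0$ has no solution in $L_n - K_n$.
We will obtain Theorem~\ref{thm.general} from the same assertion about a
more concrete extension. Let $u = (u_1, \dots, u_m)$ and
$v = (v_1, \dots, v_m)$ be $2m$ independent variables. Write $u^p$ for
$(u_1^p, \dots, u_m^p)$, and similarly for $v^p$. Let $\tau$ be the
$F$-automorphism of $F(u, v)$ which interchanges $u_i$ and $v_i$ for
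every $i$, and set
\[ E := F(u^p, v^p) \, , \qquad K := E^{\tau} \, , \qquad
L := F(u, v^p) \, . \]
The extension $E/K$ is Galois of degree $2$. The extension $L/E$ has odd
degree $p^m$, with basis the monomials $u_1^{e_1} \cdots u_m^{e_m}$,
$0 \leqslant e_i < p$. Hence $L/K$ is separable of degree $n$.

\begin{thm} \label{thm.explicit}
Let $L/K$ be the extension just defined. If $y \in L$ and
$\tr(y) = \tr(y^2) = \dots = \tr(y^p) = 0$, then $y \in K$.
\end{thm}

For example, if $p = 3$ and $m = 1$, then $K = F(r, s)$ is the rational
function field in $r = u^3 + v^3$ and $s = u^3 v^3$, and $L$ is obtained
by adjoining the root $u$ of
\[ t^6 + rt^3 + s \, . \]
So this sextic cannot be brought to Joubert's form.

We will also give an elementary proof of the positive result
of~\cite{re2}. The original argument uses the unirationality of cubic
surfaces, a point count over finite fields and tables of irreducible
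polynomials. We replace these by a formula for $y$.

\begin{thm} \label{thm.positive} {\rm (Reichstein)}
Let $L/K$ be any separable field extension of degree $6$ in
characteristic $2$. Suppose that

\smallskip
(a) $L$ contains a cubic extension $M$ of $K$, or

\smallskip
(b) $K$ is a $C_1$-field.

\smallskip
\noindent
Then $L = K(y)$ for some $y$ with $\sigma_1(y) = \sigma_3(y) = 0$.
\end{thm}

Here $K$ is called $C_1$ if every form over $K$ of degree $d \geqslant 1$
in more than $d$ variables has a non-trivial zero.

\medskip
{\bf IV. Proof of Theorem~\ref{thm.explicit}.}
For $f \in F[u, v]$, let $[f]$ be the sum of those terms of $f$ in which
every exponent is divisible by $p$. In the monomial basis of $L/E$, the
element $1$ has trace $p^m = 1$. Every other basis element has trace
$0$, because the matrix of multiplication by it has zero diagonal.
Thus for $f \in F[u, v^p]$ we have $\tr_{L/E}(f) = [f]$, and
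\begin{equation} \label{e.trace}
\tr_{L/K}(f) = [f] + \tau([f]) = [f + \tau(f)] \, .
\end{equation}

Suppose that $y \in L - K$ and $\tr(y) = \dots = \tr(y^p) = 0$.
The coordinates of $y$ in the monomial basis have a common denominator
$d \in F[u^p, v^p]$. After multiplying $y$ by $d \, \tau(d) \in K^*$, we
may assume that $y \in F[u, v^p]$. Since the characteristic is $2$, the
equation $\tr(y) = 0$ says, by~\eqref{e.trace}, that $c := [y]$ is fixed
by $\tau$. So $c \in K$, and $z := y - c$ is a non-zero element of
$F[u, v^p]$ with $[z] = 0$. As $\tr(1) = n = 0$, the binomial formula
gives
\begin{equation} \label{e.shift}
\tr(z^p) = \sum_{k = 0}^p \binom{p}{k} (-c)^{p-k} \tr(y^k) = 0 \, .
\end{equation}

In each monomial of $z$ the exponent of some $u_i$ is not divisible by
$p$, whereas $\tau(z) \in F[u^p, v]$. Hence $z$ and $\tau(z)$ have
different leading monomials. If $\mu$ is the larger of the two, then
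$\mu^p$ is the leading monomial of $z^p + \tau(z)^p$. All exponents of
$\mu^p$ are divisible by $p$, so by~\eqref{e.trace},
\[ \tr(z^p) = [z^p + \tau(z)^p] \neq 0 \, . \]
This contradicts~\eqref{e.shift}. \qed

\medskip
{\bf V. Proof of Theorem~\ref{thm.general}.}
Keep $L/K$ as above and adjoin new variables $w = (w_1, \dots, w_n)$.
Then $L(w)/K(w)$ is again the extension of Theorem~\ref{thm.explicit},
with $F(w)$ in place of $F$. Choose a basis $b_1, \dots, b_n$ of $L/K$,
let $\iota_1 = \operatorname{id}, \iota_2, \dots, \iota_n$ be the
$K$-embeddings of $L$ into its algebraic closure, and put
\[ x_i := \iota_i(b_1) w_1 + \dots + \iota_i(b_n) w_n \, . \]
These are the conjugates of $x_1 \in L(w)$ over $K(w)$. Since $L/K$ is
separable, the matrix $(\iota_i(b_j))$ is invertible. So
$x_1, \dots, x_n$ are algebraically independent over $F$, and we may use
them to define $L_n/K_n$.

Now $K_n \subset K(w)$, and $1, x_1, \dots, x_1^{n-1}$ is a basis both of
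$L_n/K_n$ and of $L(w)/K(w)$. Consequently the two trace maps agree on
$L_n$, and $L_n \cap K(w) = K_n$. If $y \in L_n$ satisfies
$\tr(y) = \dots = \tr(y^p) = 0$, then $y \in K(w)$ by
Theorem~\ref{thm.explicit}, and therefore $y \in K_n$. \qed

\medskip
{\bf VI. Proof of Theorem~\ref{thm.positive}.}
Call $y$ a \emph{solution} if $y \in L - K$ and
$\tr(y) = \tr(y^3) = 0$. By~\eqref{e.newton}, we need a solution which
generates $L$. A solution cannot be quadratic over $K$: if it were, with
conjugate $y' \neq y$, we would have $\tr(y) = 3(y + y') \neq 0$. So each
solution generates either $L$ or a cubic subextension.

In case (b), the cubic form $\tr(y^3)$ has a non-trivial zero on a
$4$-dimensional complement to $K$ in $\ker(\tr)$. This zero is a
solution. Either it generates $L$, or (a) holds. It thus suffices to
treat case (a).

Write $T := \tr_{M/K}$ and choose $0 \neq e \in M$ with $T(e) = 0$.
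Since $T(1) = 1$, we have $e \notin K$, and so $e^3 = ae + b$ with
$a \in K$, $b \in K^*$. We may assume that $a \neq 0$. Indeed, if $a = 0$,
we replace $e$ by $e' := e + e^2$, which satisfies $T(e') = 0$ and
$(e')^3 = be' + b(1 + b)$. Now
\[ T(e^2) = T(e^4) = 0 \, , \qquad T(e^3) = b \, , \qquad
T(e^5) = T(ae^3 + be^2) = ab \neq 0 \, . \]

Denote conjugation in $L/M$ by a bar, and choose $\theta \in L$ with
$\theta + \bar{\theta} = 1$. For $c \in K$, the element
$y = \theta e^2 + ce$ satisfies
\[ y + \bar{y} = e^2 \, , \qquad
y^3 + \bar{y}^3 = (y + \bar{y})^3 + (y + \bar{y}) \, y \bar{y}
= c^2 e^4 + c e^5 + (1 + \theta \bar{\theta}) e^6 \, . \]
The first equation shows that $y \notin M$. Applying $T$ to both, we get
$\tr(y) = 0$ and $\tr(y^3) = abc + T((1 + \theta \bar{\theta}) e^6)$.
Hence
\[ y_{\theta} := \theta e^2 +
\frac{T((1 + \theta \bar{\theta}) e^6)}{ab} \, e \]
is a solution lying outside $M$.

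If $K$ is finite, then $M$ is the only cubic subextension, so
$y_{\theta}$ generates $L$. If $K$ is infinite, consider the solutions
$y_{\theta + \lambda}$ for $\lambda \in K$. For $\lambda \neq \lambda'$,
the difference $y_{\theta + \lambda} - y_{\theta + \lambda'}$ lies in
$(\lambda - \lambda') e^2 + Ke \subset M - K$. A cubic subextension
other than $M$ meets $M$ in $K$, so it contains $y_{\theta + \lambda}$
for at most one $\lambda$. As $L/K$ has finitely many subextensions,
some $y_{\theta + \lambda}$ generates $L$. \qed

\medskip
{\bf VII. Concluding remarks.}
(1) Sections IV and V do not use the primality of $p$.
Theorems~\ref{thm.general} and~\ref{thm.explicit} therefore hold for
every odd integer $p \geqslant 3$.

(2) If $F$ contains a primitive $p$th root of unity, then $F(u, v)/E$ is
Galois with group $(\bbZ/p\bbZ)^m \times (\bbZ/p\bbZ)^m$. This is the
group whose fixed points are studied in~\cite{re2}, and it suggested our
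choice of $L/K$.

(3) Let $F$ be algebraically closed. By Tsen's theorem, every field of
transcendence degree at most $1$ over $F$ is $C_1$;
see~\cite[Section II.3]{serre-gc}. By Theorem~\ref{thm.positive}(b),
the base field $F(r, s)$ of the trinomial $t^6 + rt^3 + s$ thus has the
smallest transcendence degree over $F$ at which Joubert's theorem can
fail.

(4) A closing remark of~\cite{re2} notes that, by the Going Up Theorem,
Theorem~\ref{thm.general} persists after a base extension of degree prime
to $p$. We have not treated that variant here.

\end{document}
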